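\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}\newcommand{\cS}{{\mathcal S}}
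\newcommand{\ba}{{\boldsymbol\alpha}}\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bs}{{\bf s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{\bf diag}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Multi-Toeplitz operators on noncommutative varieties]
{Brown-Halmos characterization of multi-Toeplitz operators for arbitrary weights
and on noncommutative varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu characterized the multi-Toeplitz operators on noncommutative poly-hyperballs by a
Brown-Halmos type equation, and left open the corresponding problem for regular
polydomains. We solve this problem. The characterization holds, in fact, on tensor products
of arbitrary weighted Fock spaces with bounded creation operators, and on products of
homogeneous noncommutative varieties.

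We then drop homogeneity. On every variety in a regular domain of order $m=1$, the
solutions of the equation form the weak-$*$ closure of the free pluriharmonic polynomials.
For any order, on varieties determined by matrix points, each solution $T$ is a $*$-strong
limit of operators $Y+Y'^*$ of norm at most $\|T\|$, where $Y$ and $Y'$ are multipliers.
Pluriharmonic polynomials are weak-$*$ dense in the solutions on such a variety if and only if
polynomials are weak-$*$ dense in its multiplier algebra. In each $m$-hyperball with
$m\geq2$, we give one variety on which polynomials do not suffice, and another on which
even multipliers do not.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Brown and Halmos \cite{BH}, the Toeplitz operators on the Hardy space
$H^2(\DD)$ are the solutions of $S^*TS=T$, where $S$ is the unilateral shift. On the weighted
Bergman space $A_m(\DD)$, whose kernel is $(1-z\bar w)^{-m}$, Louhichi and Olofsson \cite{LO}
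described the Toeplitz operators with bounded harmonic symbols by an equation involving the
Cauchy dual of the shift (see also \cite{OW}). Eschmeier and Langend\"orfer \cite{EL} carried
this over to the unit ball of $\CC^n$. For weighted Bergman spaces of the disc, Panja
\cite{Pa} has recently described these operators as the fixed points of a normal
unital completely positive map.

The noncommutative theorem is due to Popescu \cite{Po-hyper}. For the poly-hyperball
${\bf D_n^m}$, he showed that the solutions of a system of Brown-Halmos type equations are
the weighted multi-Toeplitz operators. They are also the boundary values of the bounded free
$k$-pluriharmonic functions, and the weak limits of the $k$-pluriharmonic polynomials. His
proof relies on the explicit weights of the hyperball. In \cite{Po-Toeplitz} he asked whether
the characterization extends to the domains defined by positive regular polynomials. In
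\cite{Po-poly} he proved that the multi-Toeplitz operators on any regular polydomain
${\bf D_f^m}$ satisfy an equation of this type, and left the converse open.

A parallel theory exists for the model spaces $H^2\ominus\theta H^2$, which are the
varieties of the disc. Sarason \cite{Sa} characterized the truncated Toeplitz operators on
these spaces by an operator equation. Such an operator need not have a bounded symbol
\cite{BCFMT}, but the duality theorem of Baranov, Bessonov and Kapustin \cite{BBK} implies
that those with bounded symbols are weak-$*$ dense.

Our aim is to determine how far Popescu's theorem extends when both the weights and the
variety are allowed to vary. Let the monomials of the Fock space have norms
$\|Z_\alpha\|=b_\alpha^{-1/2}$, write $(\sum b_\alpha Z_\alpha)^{-1}=\sum c_\alpha Z_\alpha$,
and let $\Lambda^\alpha$ be right multiplication by $Z_\alpha$. We work with the equation
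$$
\sum_\alpha c_\alpha\ip{T\Lambda^{\alpha*}x}{\Lambda^{\alpha*}y}=0
\qquad\text{whenever } x(0)=y(0)=0 .
$$
For the Hardy space this is the form used by Sarason. It passes to compressions, and so can be
solved on finite dimensional subspaces by linear algebra.

Section 1 fixes the notation for weights, varieties and their models.

In Section 2, we show that the equation above is equivalent to its Cauchy dual forms, and we
prove Popescu's characterization for arbitrary weights and for products of homogeneous
varieties (Theorem \ref{main}). This contains the characterizations in \cite{LO}, \cite{EL} and
\cite{Po-hyper}, answers the question in \cite{Po-Toeplitz}, and gives the converse left open
in \cite{Po-poly}. We also show that no regular polydomain carries a nonzero compact
multi-Toeplitz operator, which was proved in \cite{Po-poly} for a large class of them.

Section 3 treats varieties which are not homogeneous. The decomposition into homogeneous
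parts, on which \cite{EL} and \cite{Po-hyper} rest, is not available there. We write a
self-adjoint solution as the real part of an unbounded multiplier and use the resolvents of
that multiplier. This gives a density theorem of Kaplansky type (Theorem \ref{main2}). It
applies to all varieties in regular domains of order one. For other weights it applies to the
locally finite varieties, which in a regular domain include those determined by matrix points.

In Section 4, we find exactly when the pluriharmonic polynomials are dense on a locally finite
variety (Theorem \ref{criterion}), and show that the hypotheses of Section 3 cannot be removed
(Theorem \ref{examples}). In particular, the pluriharmonic polynomials are dense in the solutions
on every variety of the $m$-hyperball if and only if $m=1$. We do not settle the approximation
problem for products with two or more non-homogeneous factors.

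\section{Weighted Fock spaces, noncommutative varieties and universal models}

This section collects the definitions and elementary facts used later. Models for regular
domains are treated in \cite{Po-domains} and \cite{Po-Berezin}, and for more general weights in
\cite{Po-adm}.

Let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and identity $g_0$. A
{\it weight} is a family $b=(b_\alpha)_{\alpha\in\FF_n^+}$ of positive numbers such that
$b_{g_0}=1$ and the ratios $b_\alpha/b_{g_j\alpha}$ and $b_\alpha/b_{\alpha g_j}$ are bounded.
Let $\cF$ be the Hilbert space of formal series in noncommuting indeterminates
$Z_1,\ldots,Z_n$ with orthonormal basis $e_\alpha:=\sqrt{b_\alpha}\,Z_\alpha$. Left and right
multiplication by $Z_\alpha$ are the operators
$$
W_\alpha e_\gamma=\sqrt{b_\gamma/b_{\alpha\gamma}}\,e_{\alpha\gamma},\qquad
\Lambda^\alpha e_\gamma=\sqrt{b_\gamma/b_{\gamma\alpha}}\,e_{\gamma\alpha}.
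$$
We write $W_j$ and $\Lambda_j$ when $\alpha=g_j$. The condition on the ratios says only that these
operators are bounded. Note that $\Lambda^\alpha\Lambda^\beta=\Lambda^{\beta\alpha}$. Real numbers
$c_\alpha$ are defined by the formal identity
$$
\Big(\sum b_\alpha Z_\alpha\Big)\Big(\sum c_\alpha Z_\alpha\Big)=1 .
$$

A {\it model space} is a closed subspace $\cN\neq\{0\}$ of $\cF$ invariant under all $W_j^*$ and
$\Lambda_j^*$. Thus $\cN^\perp$ is a closed two-sided submodule. We think of $\cN$ as the model
of the variety on which $\cN^\perp$ vanishes. Put
$$
B_\alpha:=P_\cN W_\alpha|_\cN,\qquad C^\alpha:=P_\cN\Lambda^\alpha|_\cN,\qquad \kappa:=P_\cN1 .
$$
Since $P_\cN W_\alpha=B_\alpha P_\cN$ and $P_\cN\Lambda^\alpha=C^\alpha P_\cN$, each $B_j$
commutes with each $C_l$, and
\begin{equation}\label{cyclic}
B_\alpha\kappa=C^\alpha\kappa=P_\cN Z_\alpha .
\end{equation}
Hence $\kappa$ is cyclic for both tuples. Throughout, $\cK\neq\{0\}$ is a Hilbert space of
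coefficients, and an operator on $\cN$ is identified with its ampliation to $\cK\otimes\cN$. We
also write $\kappa$ for the operator $\xi\mapsto\xi\otimes\kappa$, so that $\kappa^*x=x(0)$ is
the constant term of $x\in\cK\otimes\cN$. The projection onto $\{x:x(0)=0\}$ is denoted by $Q$.

Call $x\in\cK\otimes\cN$ {\it summable} if $\sum|c_\alpha|\|C^{\alpha*}x\|^2<\infty$. Summable
vectors form a linear space which contains the polynomials in $\cK\otimes\cN$.

\begin{lemma}\label{defect}
If $x$ and $y$ are summable, then
$\sum c_\alpha\ip{C^{\alpha*}x}{C^{\alpha*}y}=\ip{x(0)}{y(0)}$.
\end{lemma}
\begin{proof}
Write $x=\sum x_\omega\otimes e_\omega$. By absolute convergence,
$$
\sum_\alpha c_\alpha\|\Lambda^{\alpha*}x\|^2
=\sum_\omega\frac{\|x_\omega\|^2}{b_\omega}\sum_{\gamma\alpha=\omega}b_\gamma c_\alpha
=\|x_{g_0}\|^2 .
$$
Now polarize.
\end{proof}

The weight is {\it regular of order} $m\in\NN$ if $\sum b_\alpha Z_\alpha=(1-f)^{-m}$, where
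$f=\sum_{|\alpha|\geq1}a_\alpha Z_\alpha$ has $a_\alpha\geq0$, $a_{g_j}>0$, and
$a_\alpha\leq M^{|\alpha|}$ for some $M$. These are the weights of the regular domains
$\cD_f^m$. The $m$-hyperball is the case $f=Z_1+\cdots+Z_n$. For a regular weight,
$(1-f)^{-(m-1)}$ has nonnegative coefficients, and this gives
$$
\sum a_\alpha W_\alpha W_\alpha^*\leq I,\qquad \sum a_\alpha\Lambda^\alpha\Lambda^{\alpha*}\leq I .
$$
So $\Phi(Y):=\sum a_\alpha C^\alpha YC^{\alpha*}$ is a completely positive contraction on
$B(\cK\otimes\cN)$. Since $\sum|c_\alpha|C^\alpha C^{\alpha*}\leq(id+\Phi)^m(I)$, every vector is
summable, and
\begin{equation}\label{regular}
\sum c_\alpha C^\alpha YC^{\alpha*}=(id-\Phi)^m(Y),\qquad (id-\Phi)^m(I)=\kappa\kappa^* .
\end{equation}

\begin{definition}
A model space $\cN$ is locally finite if it has an exhaustion, that is, an upward directed family
of finite dimensional model spaces $\cL\subset\cN$ which consist of summable vectors and have
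dense union.
\end{definition}

We always fix one exhaustion. There are two main examples.

(a) The space $\cN$ is {\it homogeneous} if it is invariant under the unitaries
$e_\alpha\mapsto\zeta^{|\alpha|}e_\alpha$, $\zeta\in\TT$. For any weight, it is then exhausted by the
spaces of its polynomials of degree at most $d$, and this is the exhaustion we use. Examples are
$\cF$ itself and the symmetric Fock spaces, among them the spaces in \cite{EL}.

(b) Let $b$ be regular. If a tuple $X$ of matrices satisfies $\sum b_\alpha\|X_\alpha\|^2<\infty$,
then evaluation at $X$ is continuous on $\cF$, and the orthogonal complement of its kernel is a
finite dimensional model space. The closed span of any family of such spaces is locally finite. It
is the model of the variety determined by the corresponding points.

Now take $k$ weights $b_i$ on semigroups $\FF_{n_i}^+$, with model spaces $\cN_i\subset\cF_i$, and
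put $\cN:=\cN_1\otimes\cdots\otimes\cN_k$. Let ${\bf B}_{i,j}$ be $B_j$ acting in the $i$-th factor.
For $\bs\in\ZZ^k$, put $|\bs|:=\sum|s_i|$. Let $\cJ_\bs$ be the finite set of pairs $(\ba,\bb)$ of
$k$-tuples of words with $|\alpha_i|=\max\{s_i,0\}$ and $|\beta_i|=\max\{-s_i,0\}$. A
{\it $k$-pluriharmonic polynomial} is a finite sum of expressions
$$
q_\bs({\bf X},{\bf X}^*)=\sum_{(\ba,\bb)\in\cJ_\bs}A_{(\ba,\bb)}\otimes{\bf X}_\ba{\bf X}_\bb^*,
\qquad A_{(\ba,\bb)}\in B(\cK),
$$
where ${\bf X}_\ba:={\bf X}_{1,\alpha_1}\cdots{\bf X}_{k,\alpha_k}$.

Let every $\cN_i$ be homogeneous. A tuple ${\bf Y}$ of operators on a Hilbert space $\cH$ is a
{\it pure point} if there are a Hilbert space $\cE$ and an isometry $V:\cH\to\cN\otimes\cE$ with
$V{\bf Y}_{i,j}^*=({\bf B}_{i,j}^*\otimes I)V$. In that case
\begin{equation}\label{berezin}
q_\bs(r{\bf Y},r{\bf Y}^*)=r^{|\bs|}\,V^*\big(q_\bs({\bf B},{\bf B}^*)\otimes I\big)V .
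\end{equation}
The {\it radial part} of the variety consists of the tuples $r{\bf Y}$ with $0\leq r<1$ and
${\bf Y}$ pure. For regular weights and $\cN_i=\cF_i$, this is the radial part of ${\bf D_f^m}$ used
in \cite{Po-hyper} and \cite{Po-poly}. Indeed, pure points lie in ${\bf D_f^m}$. Conversely, if
${\bf X}\in{\bf D_f^m}(\cH)$ and $r<1$, the Berezin kernel of $r{\bf X}$ is an isometry $V$ as above
\cite{Po-Berezin}. A {\it free $k$-pluriharmonic function} is a function
$F=\sum_{\bs\in\ZZ^k}q_\bs$ whose series converges in norm at each point of the radial part. We write
$\|F\|$ for the supremum of $\|F({\bf X})\|$ over these points.

The unitaries in (a) give a strongly continuous representation $\Gamma$ of $\TT^k$ on
$\cK\otimes\cN$. The {\it multi-homogeneous parts} of $T\in B(\cK\otimes\cN)$ are
$$
T_\bs:=\int_{\TT^k}\zeta^{-\bs}\,\Gamma(\zeta)T\Gamma(\zeta)^*\,d\zeta,\qquad \bs\in\ZZ^k .
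$$
Clearly $\|T_\bs\|\leq\|T\|$. The Poisson means $\sum r^{|\bs|}T_\bs$ and the Fej\'er means of
$\sum T_\bs$ are averages of the operators $\Gamma(\zeta)T\Gamma(\zeta)^*$ against positive
approximate identities. They therefore have norm at most $\|T\|$ and converge strongly to $T$.

Finally, when $\cN_i=\cF_i$ for all $i$, the matrices of the operators ${\bf W}_\ba{\bf W}_\bb^*$,
$(\ba,\bb)\in\bigcup\cJ_\bs$, have disjoint supports. A bounded operator is {\it weighted
multi-Toeplitz} if its matrix is that of a formal sum
$\sum A_{(\ba,\bb)}\otimes{\bf W}_\ba{\bf W}_\bb^*$. This is the definition of \cite{Po-hyper} and
\cite{Po-poly}.

\section{Brown-Halmos type characterization for arbitrary weights}

Here we introduce the equation, compare it with its Cauchy dual forms, and solve it on products of
homogeneous varieties.

\begin{definition}\label{def}
Let $\cN$ be a model space which is locally finite, or whose weight is regular. An operator
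$T\in B(\cK\otimes\cN)$ satisfies the Brown-Halmos condition if
\begin{equation}\label{BH}
\sum_\alpha c_\alpha\ip{TC^{\alpha*}x}{C^{\alpha*}y}=0
\end{equation}
for all test vectors $x,y$ with $x(0)=y(0)=0$. In the first case the test vectors are those of
the spaces $\cK\otimes\cL$, with $\cL$ in the exhaustion. In the second case all vectors are test
vectors.

An operator on $\cK\otimes\cN_1\otimes\cdots\otimes\cN_k$ satisfies the Brown-Halmos condition if it
does so in each factor, the other factors being included in the coefficient space.
\end{definition}

For a regular weight, \eqref{regular} shows that the condition is
\begin{equation}\label{BHreg}
Q\,(id-\Phi)^m(T)\,Q=0 .
\end{equation}
The two cases of the definition agree when both apply, because a dense subspace of $\cN$ meets the
hyperplane $\kappa^\perp$ in a dense set. By summability, the left side of \eqref{BH} is a weak-$*$
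continuous functional of $T$. So the solutions form a weak-$*$ closed self-adjoint space.

\begin{proposition}\label{dual}
Let $k=1$.
\begin{enumerate}
\item[(i)] Let $b$ be any weight and $\cN=\cF$. Define
$\Lambda_j':=\Lambda_j(\Lambda_j^*\Lambda_j)^{-1}$ on polynomials. The Brown-Halmos condition is
equivalent to the identities of sesquilinear forms on polynomials
\begin{equation}\label{dual1}
\Lambda_j'^*T\Lambda_l'=-\delta_{jl}\sum_\beta c_{\beta g_j}\Lambda^\beta T\Lambda^{\beta*},
\qquad 1\leq j,l\leq n .
\end{equation}
\item[(ii)] Let $b$ be regular of order $m$ and let $1\in\cN$. The row operator
${\bf R}:=[\sqrt{a_\alpha}\,C^\alpha:a_\alpha>0]$ has closed range. Let
${\bf R}':={\bf R}({\bf R}^*{\bf R})^{-1}$ be its Cauchy dual, defined on $\range{\bf R}^*$. The
Brown-Halmos condition is equivalent to
\begin{equation}\label{dual2}
{\bf R}'^*T{\bf R}'=P_{\range{\bf R}^*}
\diag\Big(\sum_{j=0}^{m-1}(-1)^j\binom m{j+1}\Phi^j(T)\Big)\Big|_{\range{\bf R}^*}.
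\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The polynomials without constant term are the sums $\sum_j\Lambda_j'x_j$ with polynomial $x_j$.
Moreover, $\Lambda_p^*\Lambda_j'=\delta_{pj}I$ and
$(\Lambda^{\beta g_p})^*=\Lambda^{\beta*}\Lambda_p^*$. Substituting $\Lambda_l'x$ and $\Lambda_j'y$
in \eqref{BH} gives \eqref{dual1}.

(ii) Put $\Psi:=\sum_{j<m}(-1)^j\binom m{j+1}\Phi^j$. Then
$$
(id-\Phi)^m(Y)=Y-{\bf R}\diag(\Psi(Y)){\bf R}^* .
$$
Taking $Y=I$ gives $Q={\bf R}\diag(\Psi(I)){\bf R}^*$. Since also ${\bf R}^*\kappa=0$, we get
$\range{\bf R}=\range Q$, and hence ${\bf R}'{\bf R}^*=Q$. Evaluated on the vectors ${\bf R}^*x$ and
${\bf R}^*y$, equation \eqref{dual2} becomes $QTQ={\bf R}\diag(\Psi(T)){\bf R}^*$. As
$Q{\bf R}={\bf R}$, this is \eqref{BHreg}.
\end{proof}

For the hyperball, $-c_{\beta g_j}=(-1)^{|\beta|}\binom m{|\beta|+1}$, and both forms reduce to the
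equation of \cite{Po-hyper}. On the symmetric Fock space, \eqref{dual2} is the equation of \cite{EL}.

Let $\cL$ be a finite dimensional model space of summable vectors. Denote by $\cA_\cL$ the unital
algebra generated by the compressions of $W_1,\ldots,W_n$ to $\cL$. In the next lemma, $C^\alpha$,
$\kappa$ and $Q$ refer to $\cL$, and $uv^*$ is the operator $x\mapsto\ip xvu$.

\begin{lemma}\label{finite}
The solutions of \eqref{BH} in $B(\cL)$ form the space $\cA_\cL+\cA_\cL^*$. Moreover,
$\cA_\cL\cap\cA_\cL^*=\CC I$.
\end{lemma}
\begin{proof}
Define $\Delta(T):=\sum c_\alpha C^\alpha TC^{\alpha*}$ on $B(\cL)$. By Lemma \ref{defect},
$\Delta(I)=\kappa\kappa^*$. Since $\cA_\cL$ commutes with each $C^\alpha$,
$$
\Delta(YY'^*)=(Y\kappa)(Y'\kappa)^*,\qquad Y,Y'\in\cA_\cL .
$$
By \eqref{cyclic}, $\cA_\cL\kappa=\cL$. So $\Delta$ is onto, and therefore one-to-one. Now
$Q\Delta(T)Q=0$ if and only if $\Delta(T)=u\kappa^*+\kappa v^*$ for some $u,v\in\cL$. Writing
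$u=Y\kappa$ and $v=Y'\kappa$, this means that $T=Y+Y'^*$.

If $Y=Y'^*$, then $(Y\kappa)\kappa^*=\kappa(Y'\kappa)^*$, so $Y\kappa\in\CC\kappa$. Since $\kappa$ is
cyclic for the $C_j$, the operator $Y$ is a scalar.
\end{proof}

\begin{proposition}\label{local}
Let $\cN_1,\ldots,\cN_k$ be locally finite. An operator $T\in B(\cK\otimes\cN)$ satisfies the
Brown-Halmos condition if and only if, for all $\cL_1,\ldots,\cL_k$ in the exhaustions, its
compression to $\cK\otimes\cL_1\otimes\cdots\otimes\cL_k$ lies in
$$
B(\cK)\otimes(\cA_{\cL_1}+\cA_{\cL_1}^*)\otimes\cdots\otimes(\cA_{\cL_k}+\cA_{\cL_k}^*),
$$
that is, coincides with the compression of a $k$-pluriharmonic polynomial in ${\bf B}$.
\end{proposition}
\begin{proof}
For fixed $\cL_i$, the form in the $i$-th equation is bounded. By density, it suffices to test the
equations on the spaces $\cK\otimes\cL_1\otimes\cdots\otimes\cL_k$. On such a space they involve only
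the compression of $T$. The $i$-th equation says that this compression is annihilated by the map
$Y\mapsto Q\Delta(Y)Q$ acting in the $i$-th factor of
$B(\cK)\otimes B(\cL_1)\otimes\cdots\otimes B(\cL_k)$. The joint kernel of linear maps acting in
different finite dimensional tensor factors is the tensor product of their kernels. Lemma
\ref{finite} identifies these kernels.
\end{proof}

We can now remove all restrictions on the weights from Popescu's theorem.

\begin{theorem}\label{main}
Let $b_1,\ldots,b_k$ be arbitrary weights and let $\cN_1,\ldots,\cN_k$ be homogeneous model spaces.
For $T\in B(\cK\otimes\cN_1\otimes\cdots\otimes\cN_k)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ satisfies the Brown-Halmos condition.
\item[(ii)] Each multi-homogeneous part $T_\bs$ has the form $q_\bs({\bf B},{\bf B}^*)$.
\item[(iii)] $T=\text{\rm SOT-}\lim_{r\to1}F(r{\bf B})$ for a bounded free $k$-pluriharmonic function $F$.
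\item[(iv)] $T$ is the strong limit of a sequence of $k$-pluriharmonic polynomials in ${\bf B}$ of
norm at most $\|T\|$.
\item[(v)] $T$ is in the WOT-closure of the $k$-pluriharmonic polynomials in ${\bf B}$.
\end{enumerate}
The function $F$ is unique, and $\|F\|=\|T\|$. If $\cN_i=\cF_i$ for every $i$, these conditions hold
if and only if $T$ is a weighted multi-Toeplitz operator.
\end{theorem}
\begin{proof}
Assume (i) and fix $\bs$. Let $\cE_\bs$ be the finite dimensional span of the operators
${\bf B}_\ba{\bf B}_\bb^*$, $(\ba,\bb)\in\cJ_\bs$. Let $\cL^{(d)}$ be the space of polynomials in $\cN$
of degree at most $d$ in each factor. It reduces $\Gamma$. By Proposition \ref{local}, the compression
of $T_\bs$ to $\cK\otimes\cL^{(d)}$ equals that of some $E_d\in B(\cK)\otimes\cE_\bs$. For all large
$d$, compression to $\cL^{(d)}$ is injective on $\cE_\bs$. Hence $E_d$ is eventually independent of $d$,
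and it equals $T_\bs$. This proves (ii).

Assume (ii). The Fej\'er means give (iv). Put $F:=\sum q_\bs$. By \eqref{berezin} and the bound
$\|T_\bs\|\leq\|T\|$, the series converges in norm on the radial part, and
$$
F(r{\bf Y})=V^*(F(r{\bf B})\otimes I)V,\qquad F(r{\bf B})=\sum r^{|\bs|}T_\bs .
$$
The properties of the Poisson means now give (iii) and $\|F\|=\|T\|$. If $\sum q_\bs'$ is any function
as in (iii), taking multi-homogeneous parts and letting $r\to1$ gives
$q_\bs'({\bf B},{\bf B}^*)=T_\bs$. Uniqueness then follows from \eqref{berezin}.

Each of (iii) and (iv) implies (v). The $k$-pluriharmonic polynomials satisfy the Brown-Halmos condition
by Proposition \ref{local}. For polynomial test vectors the sum in \eqref{BH} is finite, so the
solutions form a WOT-closed space. Thus (v) implies (i).

On the full Fock spaces, the matrix of $T_\bs$ consists of those entries of $T$ for which the lengths of
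the row and column indices differ by $\bs$. So (ii) says exactly that $T$ is weighted multi-Toeplitz.
\end{proof}

\begin{corollary}
There is a nonzero compact weighted multi-Toeplitz operator on
$\cK\otimes\cF_1\otimes\cdots\otimes\cF_k$ if and only if, for each $i$, some $W_{i,\sigma}$ is compact
on $\cF_i$. In particular, there is none on any regular polydomain.
\end{corollary}
\begin{proof}
Let $T$ be compact and multi-Toeplitz, with $A_{(\ba,\bb)}\neq0$. Fix $i$, and let $\sigma$ be the
longer of $\alpha_i$ and $\beta_i$. Append a word $\eta$ on the right to the $i$-th components of both
$\ba$ and $\bb$. The entry of $T$ at the resulting position is a fixed nonzero multiple of
$(b_{i,\eta}/b_{i,\sigma\eta})^{1/2}A_{(\ba,\bb)}$. Compactness forces
$b_{i,\eta}/b_{i,\sigma\eta}\to0$ as $|\eta|\to\infty$, so $W_{i,\sigma}$ is compact. For the converse,
tensor the compact operators $W_{i,\sigma}$ with a rank one operator on $\cK$.

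For a regular weight, $b_\alpha$ grows at most exponentially in $|\alpha|$. Hence
$b_{\sigma^p}/b_{\sigma^{p+1}}$ does not tend to $0$ as $p\to\infty$, and no $W_\sigma$ is compact.
\end{proof}

\section{Non-homogeneous varieties and a density theorem of Kaplansky type}

In this section $k=1$, except in the final corollary, and $\cH:=\cK\otimes\cN$. Let $\cM_\cK$ be the
commutant of $C_1,\ldots,C_n$ in $B(\cH)$. This is the algebra of left {\it multipliers} of the variety.
We approximate the solutions of \eqref{BH} by elements of $\cM_\cK+\cM_\cK^*$, using a two-sided version
of the Yosida approximation from semigroup theory.

\begin{lemma}\label{resolvent}
Let $T=T^*\in B(\cH)$. Suppose there are a dense subspace $\cD\subset\cH$ and a linear map
$A:\cD\to\cH$ such that
\begin{enumerate}
\item[(a)] $\ip{Tx}y=\ip{Ax}y+\ip x{Ay}$ for $x,y\in\cD$;
\item[(b)] $C_j^*\cD\subset\cD$ and $AC_j^*=C_j^*A$ on $\cD$, for each $j$;
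\item[(c)] $(I+tA)\cD$ is dense for all real $t$ close to $0$.
\end{enumerate}
Then $T$ is the $*$-strong limit of a sequence in $\cM_\cK+\cM_\cK^*$ of operators of norm at most $\|T\|$.
\end{lemma}
\begin{proof}
Put $\rho_t:=1-|t|\|T\|/2$. By (a), $\RE\ip{(I+tA)x}x\geq\rho_t\|x\|^2$ on $\cD$. For small $t$, the
inverse of $I+tA$ therefore extends to $R_t\in B(\cH)$ with $\|R_t\|\leq\rho_t^{-1}$. By (b),
$R_t^*\in\cM_\cK$. Since $R_tx-x=-tR_tAx$ for $x\in\cD$, we have $R_t\to I$ strongly as $t\to0$. Then
$R_t^*\to I$ weakly and $\limsup\|R_t^*\|\leq1$, so $R_t^*\to I$ strongly too.

For $x,y\in\cD$, put $u=(I+tA)x$ and $v=(I-tA)y$. By (a), $\ip uy-\ip xv=t\ip{Tx}y$. Since $x=R_tu$ and
$y=R_{-t}v$, density gives
\begin{equation}\label{key}
R_{-t}^*\,T\,R_t=\frac1t\,(R_{-t}^*-R_t).
\end{equation}
The right side lies in $\cM_\cK+\cM_\cK^*$. The left side, multiplied by $\rho_t^2$, has norm at most
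$\|T\|$ and tends $*$-strongly to $T$.
\end{proof}

We construct $A$ in two situations. In the first, we fix a member $\cL_0$ of the exhaustion and a unit
vector $x_0\in\cL_0$, and consider only the members $\cL\supset\cL_0$.

\begin{lemma}\label{lf}
Let $\cN$ be locally finite and let $T=T^*$ satisfy the Brown-Halmos condition. For each $\cL$ there is a
unique $G_\cL\in B(\cK)\otimes\cA_\cL$ such that $G_\cL+G_\cL^*$ is the compression of $T$ to
$\cK\otimes\cL$, and the compression of $G_\cL$ to $\cK\otimes x_0$ is self-adjoint. If $\cL\subset\cL'$,
then $G_{\cL'}^*$ extends $G_\cL^*$. Moreover, $T$ satisfies the hypothesis of Lemma \ref{resolvent}.
\end{lemma}
\begin{proof}
By Proposition \ref{local}, the compression of $T$ is $Y+Y'^*$ with $Y,Y'\in B(\cK)\otimes\cA_\cL$. Being
self-adjoint, it equals $G+G^*$ with $G=(Y+Y')/2$. Since $\cA_\cL\cap\cA_\cL^*=\CC I$, such a $G$ is
determined up to adding $S\otimes I$ with $S=-S^*\in B(\cK)$. The normalization fixes $S$.

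If $\cL\subset\cL'$, then $G_{\cL'}^*$ leaves $\cK\otimes\cL$ invariant, and the compression of $G_{\cL'}$
has the properties which define $G_\cL$. So the operators $G_\cL^*$ define a linear map $A$ on
$\cD:=\bigcup\cK\otimes\cL$. Conditions (a) and (b) are clear. For $|t|\|T\|<2$, the bounded operator
$I+tG_\cL^*$ has strictly positive real part and is invertible. Thus $(I+tA)\cD=\cD$.
\end{proof}

The second situation is that of an arbitrary model space for a regular weight of order one. The next
lemma uses the Beurling type factorization of invariant subspaces (see \cite{Po-domains}), which we
derive in the form needed.

\begin{lemma}\label{mult}
Let $b$ be regular of order one, let $p$ be a polynomial, and put $h:=P_{\cN^\perp}p$. Then $q\mapsto qh$
extends from the polynomials to a bounded operator $\Lambda^h$ on $\cF$, with range in $\cN^\perp$.
\end{lemma}
\begin{proof}
Put $P':=P_{\cN^\perp}$ and $\Phi_W(Y):=\sum a_\alpha W_\alpha YW_\alpha^*$. The operator $\Phi_W(P')$ is a
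positive contraction with range in $\cN^\perp$, so $\Phi_W(P')\leq P'$. Let $D:=(P'-\Phi_W(P'))^{1/2}$.
The contraction $\Phi_W^l(I)$ annihilates the polynomials of degree less than $l$, so it tends strongly to
$0$ as $l\to\infty$. Hence
$$
P'=\sum_{l\geq0}\Phi_W^l(D^2)=\sum_\beta b_\beta W_\beta D^2W_\beta^* .
$$
It follows that $e_\beta\otimes u\mapsto\sqrt{b_\beta}\,W_\beta Du$ defines a contraction from
$\cF\otimes\cF$ to $\cF$. That is, $\|q\cdot Du\|\leq\|q\|\|u\|$ for all polynomials $q$ and all $u\in\cF$.

Now $h=\sum_\beta b_\beta Z_\beta\cdot Du_\beta$ with $u_\beta:=DW_\beta^*p$, and this sum is finite. Thus
$qh=\sum b_\beta(\Lambda^\beta q)\cdot Du_\beta$ depends boundedly on $q$. Finally, $qh\in\cN^\perp$
because $\cN^\perp$ is invariant under each $W_j$.
\end{proof}

\begin{lemma}\label{one}
Let $b$ be regular of order one and let $\cN$ be any model space. Every self-adjoint solution $T$ of the
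Brown-Halmos condition satisfies the hypothesis of Lemma \ref{resolvent}.
\end{lemma}
\begin{proof}
The operator $S:=T-\Phi(T)$ is self-adjoint, and $QSQ=0$. With $E:=I-Q=\kappa\kappa^*/\|\kappa\|^2$, we have
$S=(I-E/2)SE+ES(I-E/2)$. Hence
$$
T-\Phi(T)=\psi\kappa^*+\kappa\psi^*
$$
for a bounded operator $\psi:\cK\to\cH$. Let $\cD$ be the set of $x\in\cH$ for which there is $z\in\cH$ with
\begin{equation}\label{graph}
\psi^*C^{\alpha*}x=\kappa^*C^{\alpha*}z\qquad\text{for all }\alpha\in\FF_n^+ .
\end{equation}
By \eqref{cyclic}, $z$ is unique, and we put $Ax:=z$. Condition (b) is immediate.

{\bf Step 1: Abel means.} For $0<r<1$, let $\Phi_r(Y):=\sum r^{|\alpha|}a_\alpha C^\alpha YC^{\alpha*}$.
Then $\|\Phi_r\|\leq r$, and
$$
\Sigma_r(Y):=(id-\Phi_r)^{-1}(Y)=\sum r^{|\alpha|}b_\alpha C^\alpha YC^{\alpha*}
$$
is a completely positive map. The operator $J_r:=\Sigma_r(\kappa\kappa^*)$ is the compression to $\cH$ of the
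diagonal operator $e_\alpha\mapsto r^{|\alpha|}e_\alpha$. So $0\leq J_r\leq I$, and $J_r\to I$ strongly as
$r\to1$. Put
$$
H_r:=\Sigma_r(\psi\kappa^*),\qquad T_r:=H_r+H_r^*=\Sigma_r(T-\Phi(T)).
$$
We have $T-T_r=\Sigma_r(\Phi-\Phi_r)(T)$. The map $\Sigma_r\circ(\Phi-\Phi_r)$ is positive, and by
\eqref{regular} it takes $I$ to $I-J_r$. Therefore
$$
-\|T\|(I-J_r)\leq T-T_r\leq\|T\|(I-J_r).
$$
Thus $\|T_r\|\leq2\|T\|$ and $T_r\to T$ weakly. For $x\in\cD$, \eqref{graph} gives $H_r^*x=J_rAx\to Ax$.
This proves (a).

{\bf Step 2.} We claim that, as $r\to1$,
\begin{equation}\label{limit}
H_rC^\alpha\kappa\xi\to C^\alpha\psi\xi\quad\text{in norm},\qquad \xi\in\cK,\ \alpha\in\FF_n^+ .
\end{equation}
Since $\Sigma_{r^2}(\psi\psi^*)$ is bounded, the formula
$L_r(\xi\otimes Z_\beta):=r^{|\beta|}C^\beta\psi\xi$ defines a bounded operator $L_r:\cK\otimes\cF\to\cH$.
Every $x\in\cH$ has the expansion $x=\sum b_\beta(\kappa^*C^{\beta*}x)\otimes Z_\beta$, so $L_r|_\cH=H_r$.
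Put $h:=P_{\cN^\perp}Z_\alpha$. Then $C^\alpha\kappa\xi=\xi\otimes(Z_\alpha-h)$, and
$$
H_rC^\alpha\kappa\xi=r^{|\alpha|}C^\alpha\psi\xi-L_r(\xi\otimes h).
$$
Write $h=\sum h_\beta Z_\beta$. The Poisson means of the bounded operator $\Lambda^h$ of Lemma \ref{mult} are
$\sum_{d\geq0}r^d\sum_{|\beta|=d}h_\beta\Lambda^\beta$, and they converge strongly to $\Lambda^h$. Consequently,
$$
L_r(\xi\otimes h)=P_\cH\sum_{d\geq0}r^d\sum_{|\beta|=d}h_\beta\Lambda^\beta\psi\xi
\ \longrightarrow\ P_\cH\Lambda^h\psi\xi=0 .
$$
This proves \eqref{limit}.

{\bf Step 3: surjectivity.} Let $t\neq0$ be real with $|t|\|T\|\leq1/2$, and let $y\in\cH$. The real part of
$I+tH_r^*$ is $I+tT_r/2\geq I/2$. So $x_r:=(I+tH_r^*)^{-1}y$ exists, and $\|x_r\|\leq2\|y\|$. Choose a
sequence $r\to1$ along which $x_r$ converges weakly to some $x$. By \eqref{limit}, we may pass to the limit in
$$
t\ip{x_r}{H_rC^\alpha\kappa\xi}=\ip{y-x_r}{C^\alpha\kappa\xi}.
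$$
The result is \eqref{graph} with $z=(y-x)/t$. Thus $x\in\cD$ and $(I+tA)x=y$, which proves (c).

It remains to see that $\cD$ is dense. If $y\perp\cD$ and $x$ is as above, then (a) gives
$0=\RE\ip yx\geq\frac34\|x\|^2$. So $x=0$ and $y=0$.
\end{proof}

These lemmas give the main theorem for non-homogeneous varieties.

\begin{theorem}\label{main2}
Assume that $\cN$ is locally finite, or that the weight is regular of order one and $\cN$ is any model
space. For $T\in B(\cK\otimes\cN)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ satisfies the Brown-Halmos condition.
\item[(ii)] There are $Y_p,Y_p'\in\cM_\cK$ such that $\|Y_p+Y_p'^*\|\leq\|T\|$ and $Y_p+Y_p'^*\to T$
$*$-strongly as $p\to\infty$.
\item[(iii)] $T$ is in the weak-$*$ closure of $\cM_\cK+\cM_\cK^*$.
\end{enumerate}
For a regular weight of order one, the operators in {\rm(ii)} are compressions of weighted multi-Toeplitz
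operators on $\cK\otimes\cF$, and the conditions are also equivalent to
\begin{enumerate}
\item[(iv)] $T$ is in the weak-$*$ closure of the pluriharmonic polynomials in $B_1,\ldots,B_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $T$ is self-adjoint, (i) implies (ii) by Lemmas \ref{resolvent}, \ref{lf} and \ref{one}. In general, apply
this to the self-adjoint solution $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, with
coefficient space $\cK\oplus\cK$, and take the upper right corner. Clearly (ii) implies (iii).

Let $Y\in\cM_\cK$, and let $x,y$ be test vectors with $x(0)=0$. Since $Y^*$ commutes with each $C^{\alpha*}$,
the vector $Y^*y$ is summable. By Lemma \ref{defect},
$$
\sum c_\alpha\ip{YC^{\alpha*}x}{C^{\alpha*}y}=\sum c_\alpha\ip{C^{\alpha*}x}{C^{\alpha*}Y^*y}
=\ip{x(0)}{(Y^*y)(0)}=0 .
$$
So $Y$ is a solution. The solutions form a weak-$*$ closed self-adjoint space, and hence (iii) implies (i).

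For a regular weight of order one, we use Popescu's commutant lifting theorem \cite[Chapter 4]{Po-domains}: if
a closed subspace of $\cK\otimes\cF$ is invariant under all $W_j^*$, then every operator on it which commutes
with the compressions of the $W_j$ is the compression of a bounded operator commuting with all $W_j$. Reversing
words preserves regularity and interchanges the left and right creation operators. So each $Y\in\cM_\cK$ is the
compression of a bounded operator $\widetilde Y$ which commutes with all $\Lambda_j$. By the preceding paragraph
and Theorem \ref{main}, $\widetilde Y$ is weighted multi-Toeplitz, and is a bounded strong limit of
pluriharmonic polynomials. Compressing, we see that (iii) implies (iv). The converse is obvious.
\end{proof}

Condition (iii) shows that the Brown-Halmos condition does not depend on the exhaustion. When $\cF=H^2(\DD)$,
the solutions are Sarason's truncated Toeplitz operators. Condition (ii) then gives the density of bounded
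symbols which follows from \cite{BBK}, with explicit approximants \eqref{key} of controlled norm. By
\cite{BCFMT}, $T$ itself need not be the compression of a Toeplitz operator.

\begin{corollary}\label{mixed}
Let $\cN_1$ be as in Theorem \ref{main2}, and let $\cN_2,\ldots,\cN_k$ be homogeneous. The solutions of the
Brown-Halmos condition on $\cK\otimes\cN_1\otimes\cdots\otimes\cN_k$ form the weak-$*$ closed span of the
operators $Y\otimes E$ and $Y^*\otimes E$. Here $Y$ is a multiplier of $\cK\otimes\cN_1$, and $E$ is a scalar
$(k-1)$-pluriharmonic polynomial on $\cN_2\otimes\cdots\otimes\cN_k$. If $b_1$ is regular of order one, this is the
weak-$*$ closure of the $k$-pluriharmonic polynomials.
\end{corollary}
\begin{proof}
These operators are solutions. Conversely, let $T$ be a solution, and apply Theorem \ref{main} with coefficient
space $\cK\otimes\cN_1$. Each multi-homogeneous part of $T$, taken in the last $k-1$ factors, is a finite sum
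$\sum T_l\otimes E_l$ with linearly independent polynomials $E_l$. It satisfies the equation in the first factor,
being a weighted average of conjugates of $T$ by unitaries acting in the other factors. Hence each $T_l$ satisfies
that equation. Now apply Theorem \ref{main2} to $T_l$, and use the Fej\'er means of $T$.
\end{proof}

\section{Density of pluriharmonic polynomials and sharpness of the hypotheses}

We now ask when condition (iv) of Theorem \ref{main2} describes the solutions for other weights. Let $k=1$ and
$\cK=\CC$. Write $\cM:=\cM_\CC$, and let $\cA\subset\cM$ be the weak-$*$ closed unital algebra generated by
$B_1,\ldots,B_n$.

\begin{theorem}\label{criterion}
Let $\cN$ be locally finite. The pluriharmonic polynomials are weak-$*$ dense in the solutions of the
Brown-Halmos condition if and only if $\cA=\cM$.
\end{theorem}
\begin{proof}
If $\cA=\cM$, density follows from Theorem \ref{main2}.

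For the converse, let $T$ be a self-adjoint solution, and let $G_\cL(T)$ be given by Lemma \ref{lf}. The map
$T\mapsto G_\cL(T)$ is real linear. It factors through a finite dimensional compression, so it is weak-$*$
continuous. Since $\|\RE G_\cL(T)\|\leq\|T\|/2$, there are operators $U_t(T)\in B(\cN)$, $t\in\RR$, with
$$
U_t(T)^*|_\cL=\exp\big(tG_\cL(T)^*\big),\qquad \|U_t(T)\|\leq e^{|t|\|T\|/2}.
$$
Let $\cS$ be the set of self-adjoint solutions $T$ such that $U_t(T)\in\cA$ for all $t$.

A bounded net of operators converges weak-$*$ as soon as the adjoints converge on each $\cL$. By the Lie product
formula on each $\cL$, it follows that
$$
\big(U_{t/p}(T)U_{t/p}(T')\big)^p\to U_t(T+T')\quad\text{weak-$*$ as } p\to\infty .
$$
Thus $\cS$ is a real linear space. The same observation shows that the unit ball of $\cS$ is weak-$*$ closed. By
the Krein-\v Smulian theorem, $\cS$ is weak-$*$ closed.

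Let $Y\in\cM$. Choose $Y_\cL\in\cA_\cL$ with $Y_\cL P_\cL\kappa=P_\cL Y\kappa$. Checking on the vectors
$C^\alpha\kappa$ gives $P_\cL Y=Y_\cL P_\cL$. Therefore $G_\cL(Y+Y^*)=Y_\cL-i\lambda I$, where
$\lambda={\rm Im}\ip{Yx_0}{x_0}$, and
$$
U_t(Y+Y^*)=e^{-i\lambda t}e^{tY}.
$$
Differentiating at $t=0$, we see that $Y+Y^*\in\cS$ if and only if $Y\in\cA$.

Suppose that the pluriharmonic polynomials are dense. Taking real parts, we find that the operators $Y+Y^*$,
$Y\in\cA$, are dense in the self-adjoint solutions. Then $\cS$ contains every self-adjoint solution, and so
$\cM=\cA$.
\end{proof}

The examples below rest on two known features of Bergman spaces. One is the lacunary product construction of
Horowitz \cite{Ho}. The other is the following theorem of Apostol, Bercovici, Foia\c s and Pearcy \cite{ABFP} (see
also \cite[Chapter 6]{HKZ}): for $m\geq2$, the space $A_m(\DD)$ has a closed shift invariant subspace $\cI$ with
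$\dim(\cI\ominus z\cI)=2$.

\begin{theorem}\label{examples}
Let $n\geq1$ and $m\geq2$, and let $b$ be the weight of the $m$-hyperball.
\begin{enumerate}
\item[(i)] There is a locally finite model space, determined by a sequence of scalar points, on which the
pluriharmonic polynomials are not weak-$*$ dense in the solutions of the Brown-Halmos condition.
\item[(ii)] There is a model space carrying a rank one solution which is not in the WOT-closure of $\cM+\cM^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
The closed span of the powers of $Z_1$ is a model space, which we identify with $A_m(\DD)$. If $\cI$ is a proper
closed shift invariant subspace of $A_m(\DD)$, then $\cN:=A_m(\DD)\ominus\cI$ is a model space. On it,
$B_1=C_1=:C$ is the compressed shift, and $B_j=C_j=0$ for $j>1$. Put $K_\lambda(z):=(1-\bar\lambda z)^{-m}$.

(i) Let $h(z):=\prod_{j\geq1}(1-2z^{6^j})$. Distinct sets of factors contribute distinct powers of $z$, and
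$\|z^d\|^2\leq1/(d+1)$. Grouping the terms by the last factor used, we get
$$
\|h\|^2\leq1+\sum_{j\geq1}4\cdot5^{j-1}6^{-j}<\infty .
$$
The zeros of $h$ are simple. They form a set $E$ with $6^j$ equally spaced points on the circle of radius
$2^{-6^{-j}}$, for each $j$. The distance from this circle to $\TT$ is comparable to $6^{-j}$, so each point of
$\TT$ is a nontangential limit of points of $E$. By Fatou's theorem, for $\varphi\in H^\infty$,
\begin{equation}\label{dom}
\|\varphi\|_\infty=\sup_{\lambda\in E'}|\varphi(\lambda)|\qquad\text{for every cofinite } E'\subset E .
\end{equation}

Let $\cN$ be the closed span of the $K_\lambda$, $\lambda\in E$. It is locally finite. The map
$\varphi\mapsto\varphi(C):=P_\cN M_\varphi|_\cN$ is weak-$*$ continuous on $H^\infty$. It is isometric, by
\eqref{dom} and the relation $\varphi(C)^*K_\lambda=\overline{\varphi(\lambda)}K_\lambda$. Its range is therefore
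weak-$*$ closed, and contains $\cA$.

Fix $\mu\in E$. Put $g:=h/(z-\mu)\in A_m(\DD)$ and $Y:=(P_\cN g)K_\mu^*$. Then $Y^*K_\lambda=0$ for
$\lambda\in E\setminus\{\mu\}$, while $Y^*K_\mu=\overline{g(\mu)}K_\mu\neq0$. Hence $Y\in\cM$. If $Y$ were equal to
$\varphi(C)$, then $\varphi$ would vanish on $E\setminus\{\mu\}$, and \eqref{dom} would give $Y=0$. So
$\cA\neq\cM$, and Theorem \ref{criterion} applies.

(ii) Take $\cI$ with $\dim(\cI\ominus z\cI)=2$. For $\lambda\in\DD$, multiplication by $z-\lambda$ is bounded
below. By continuity of the index, $(z-\lambda)\cI$ has codimension $2$ in $\cI$. Let $\Omega$ be the open set of
points of $\DD$ at which some function in $\cI$ does not vanish, and let $\lambda\in\Omega$. The map
$u\mapsto(z-\lambda)u$ induces an isomorphism
$$
\ker(C-\lambda)\cong\{g\in\cI:g(\lambda)=0\}\big/(z-\lambda)\cI ,
$$
so this kernel has dimension one. Also, $C-\lambda$ is onto. Indeed, if $g\in\cI$ and $g(\lambda)=1$, then
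$C-\lambda$ maps $P_\cN\big[(u-u(\lambda)g)/(z-\lambda)\big]$ to $u$, for each $u\in\cN$.

Fix $\lambda\in\Omega$, a nonzero $v\in\ker(C-\lambda)$, and a bounded right inverse $R$ of $C-\lambda$. For $\mu$
close to $\lambda$, the vector $u:=(I-(\mu-\lambda)R)^{-1}v$ lies in $\ker(C-\mu)$ and is close to $v$. Since the
zeros of $v$ are isolated, we may choose $\mu\in\Omega\setminus\{\lambda\}$ so that
$$
\ip vu\neq0\qquad\text{and}\qquad v(\mu)\neq0 .
$$
Define $T:=u\,(P_\cN K_\mu)^*$, that is, $Tx=x(\mu)u$. Since $Cu=\mu u$,
$$
(id-\Phi)^m(T)=u\,\big((I-\bar\mu C)^mP_\cN K_\mu\big)^*=u\kappa^* .
$$
Thus $T$ satisfies \eqref{BHreg}.

Let $\cE$ be the span of $u$ and $v$. Every $Y\in\cM$ preserves the one dimensional eigenspaces $\CC u$ and $\CC v$
of $C$. So the compression to $\cE$ of any operator in $\cM+\cM^*$ has the form $D+D'^*$, where $D$ and $D'$ are
diagonal in the basis $u,v$. These sums form a subspace of the finite dimensional space $B(\cE)$. The same is
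therefore true for operators in the WOT-closure of $\cM+\cM^*$.

Suppose that $T|_\cE=D+D'^*$. Since $u$ is an eigenvector of $T$ and $D$, it is an eigenvector of $D'^*$, as well as
of $D'$. As $\ip vu\neq0$, the two eigenvalues of $D'$ coincide. Then $T|_\cE$ is diagonal, which contradicts
$Tv=v(\mu)u\neq0$.
\end{proof}

Theorems \ref{main2} and \ref{examples} show that pluriharmonic polynomials are dense in the solutions on every
variety of the $m$-hyperball exactly when $m=1$. They also show that, for $m\geq2$, local finiteness cannot be
omitted from Theorem \ref{main2}.

One case remains open. For products of locally finite varieties, Proposition \ref{local} describes all solutions in
terms of their $k$-pluriharmonic symbols. We have proved approximation by sums of products of multipliers and their
adjoints only when at most one factor is non-homogeneous (Corollary \ref{mixed}). The approximants \eqref{key} depend
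nonlinearly on $T$, so they need not satisfy the equations in the other factors. We do not know whether the
approximation holds when two or more factors are non-homogeneous.

\end{document}
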